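# Stochastic Approximation for Cooperative Dynamics and Supermodular Games in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a finite-time bound for stochastic approximation algorithms whose mean field is cooperative and irreducible. The field may have many equilibria, periodic orbits and chaotic invariant sets, and no Lyapunov function or contraction is assumed. From any initial state, $n$ iterations bring the average residual down to $n^{-1/3}(\log n)^{3/2}$, times a constant polynomial in the dimension and the other data. Most iterates are also nearly linearly stable. The exponent $1/3$ is optimal for constant steps, and the dependence on the irreducibility constant cannot be less than polynomial. As an application, weighted stochastic fictitious play reaches approximate Nash equilibria of strictly supermodular games in polynomial time, even when actions are multidimensional.

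**MSC2020 Subject classification:** 62L20, 37C65, 91A26.

## 1 Introduction

Let $F$ be a vector field on a convex subset of $\mathbb R^d$. Consider the Robbins–Monro recursion

$$x_{n+1}-x_n=\gamma_{n+1}\big(F(x_n)+U_{n+1}\big),\tag{1}$$

adapted to a filtration $(\mathcal F_n)$. The following is in force everywhere.

**Hypothesis 1.1.**

(i) $\mathbb E(U_{n+1}\mid\mathcal F_n)=0$.

(ii) The steps are deterministic, $0<\gamma_1\le1$, and $0\le\gamma_{n+1}^{-1}-\gamma_n^{-1}\le1$.

This allows constant steps, and $\gamma_n=n^{-a}$ for $0<a\le1$.

The ODE method relates the limit sets of (1) to those of $\dot x=F(x)$ [BH96, Ben99]. When $F$ is cooperative and irreducible, the following is known.

(a) Almost every bounded orbit of the ODE approaches the equilibria [Hir85], although unstable invariant sets can carry arbitrary dynamics [Sma76].

(b) Noise prevents convergence to unstable sets. Following [Pem90, Ben00], Benaïm and Faure [BF12] proved that for $\gamma_n=1/n$ the limit set of (1) is almost surely an ordered arc of equilibria that are not linearly unstable. They deduced the convergence of stochastic fictitious play in supermodular games, completing [HS02].

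(c) For constant steps [BH99] and for diffusions [JSW24], stationary laws concentrate on stable equilibria as the noise vanishes.

These results are asymptotic and give no bound on the time needed to approach equilibrium. Finite-time theories exist for gradient fields [GL13, GHJY15, JNGKJ21], for contractive or nonexpansive maps [CM26, BC22, TCS26], and for learning in zero-sum games [FOW24]. They rest on a potential, a norm or a Lyapunov function that controls the dynamics, and (a) shows that cooperativity alone provides none. To my knowledge, no finite-time bound was available in the setting of (b).

The main result, Theorem 4.2, is the inequality

$$\mathbb E\sum_{j=1}^n\gamma_j\Big(\|F(x_{j-1})\|+\mathbb I_{\{\lambda(x_{j-1})>1/P\}}\Big)\le P^C\Big(L(\gamma_1)+\sum_{j=1}^n\big(\gamma_jL(\gamma_j)\big)^{3/2}\Big).\tag{2}$$

Here $L(g)=1+\log(1/g)$, $\lambda(x)$ is the largest real part of an eigenvalue of $DF(x)$, and $P$ is any upper bound on the data of the problem, including $d$. Inequality (2) plays the role that the descent inequality plays for stochastic gradient methods. It yields a residual of order $n^{-1/3}$ up to logarithms, whereas the general bound on the gradient norm in [GL13] is $n^{-1/4}$.

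The paper has three parts. Section 3 shows that the process quickly reaches a state where the drift is nearly positive or nearly negative. It does so without locating the unstable sets, and without invariant manifolds.

Section 4 shows that from such a state the motion is monotone up to the noise, and that each monotone step is irreversible. This gives (2).

Section 5 applies (2) to supermodular games. We obtain polynomial convergence times, and extend almost sure convergence from totally ordered action sets to distributive lattices.

Several ingredients are classical. One is Birkhoff's contraction of positive cones [Bir57]; see [Son26] for a finite-time account in cooperative systems. Others are barriers built from subsolutions, Lindeberg's replacement method, and Hirsch's observation that only few points of an ordered segment can be unstable. Exciting a single direction is an idea used for saddle points in [DKLH18].

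The hypotheses are not comparable with those of [BF12]. We allow any cone, general steps and degenerate noise. We require bounded noise, an invariant convex set, and Lipschitz continuity of $DF$ and of the covariance. The bound concerns time averages, not the last iterate, and the exponent $C$ is not optimized.

## 2 Background, Notation and Hypotheses

Let $\mathcal C\subset\mathbb R^d$ be a closed convex pointed cone with an interior point $\mathbf 1$. Write $v\le w$ if $w-v\in\mathcal C$, and set

$$\|w\|=\inf\{t>0:-t\mathbf 1\le w\le t\mathbf 1\}.$$

For the orthant this is the maximum norm. Distances and operator norms refer to $\|\cdot\|$, and $|\cdot|$ is the Euclidean norm. A matrix $M$ is *positive* if $M\mathcal C\subset\mathcal C$; then $\|M\|=\|M\mathbf 1\|$. A vector is *signed* if it lies in $\pm\mathcal C=\mathcal C\cup(-\mathcal C)$.

Fix a real number $P\ge2$ and an integer $r\ge1$.

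**Hypothesis 2.1.** We have $F=G-\mathrm{Id}$, and there are compact convex sets $K\subset K'$ such that:

(i) $d\le P$, $P^{-1}|w|\le\|w\|\le P|w|$, $\operatorname{diam}K'\le P$, and $K'$ contains every point within $1/P$ of $K$.

(ii) $G$ is $C^1$ on $K'$, $G(K)\subset K$ and $G(K')\subset K'$. The map $DG$ is bounded by $P$ and is $P$-Lipschitz.

(iii) For all $x\in K'$, the matrix $DG(x)$ is positive and $(I+DG(x))^rw\ge P^{-1}\|w\|\mathbf 1$ for all $w\ge0$.

**Hypothesis 2.2.** Almost surely $x_n\in K$, $\|U_n\|\le P$, and $\mathbb E(U_{n+1}U_{n+1}^T\mid\mathcal F_n)=Q(x_n)$, where $Q$ is $P$-Lipschitz on $K$. For every $x\in K$ there is $q\ge0$ with $\|q\|\ge1/P$ such that $Q(x)-qq^T$ is positive semidefinite.

Condition 2.1(iii) quantifies cooperativity and irreducibility. For the orthant, its inequality holds with $\alpha^r$ in place of $1/P$ if the entries of $DG(x)$ are at least $\alpha\in(0,1]$ along a strongly connected graph of diameter $r$. Hypothesis 2.2 allows noise in a single coordinate. Both hypotheses remain true when $P$ increases.

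From now on they are assumed. The letter $C$ denotes numbers that depend only on $r$ and may change from line to line.

### 2.1 Blocks

Fix $h=P^{-C}$ with $2h(P+1)\le\log2$ and $2rhP^2(P+1)^{r-1}\le1/(2P)$. A threshold $\gamma_*=P^{-C}\le h/(2r)$ will be chosen last.

Let $n_0$ be the first index with $\gamma_{n_0+1}\le\gamma_*$. If there is none, only the first paragraph of the proof of Theorem 4.2 is needed. Let $n_{k+1}$ be the first $n$ with $\sum_{n_k<j\le n}\gamma_j\ge h$. *Block $k$* is the set $\{n_k<j\le n_{k+1}\}$, and its steps sum to at most $2h$. Put

$$z_k=x_{n_k},\qquad g_k=\gamma_{n_k+1}.$$

Since $\gamma_j/\gamma_{j+1}\le1+\gamma_j$, we have $g_k/2\le g_{k+1}\le g_k$.

The Euler maps $x\mapsto x+\gamma_jF(x)$ preserve $K$, $K'$ and the order. Let $\Psi_k$ be their composition over block $k$. Along an Euler orbit $(\bar y_j)$, set

$$A_j=\int_0^1DG\big(\bar y_{j-1}+t(\bar y_j-\bar y_{j-1})\big)\,dt,\qquad B_j=(1-\gamma_j)I+\gamma_jA_j .$$

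Then $F(\bar y_j)=B_jF(\bar y_{j-1})$ exactly. Let $M_k(y)$ be the product of the $B_j$ over block $k$, for the orbit that starts this block at $y$. Thus

$$F(\Psi_k(y))=M_k(y)F(y).$$

**Lemma 2.3.** There is $R=P^C\ge P$ such that, for all $k$ and all $x,y,y'\in K'$:

(a) $\|M_k(y)\|\le2$, and $M_k(y)w\ge R^{-1}\|w\|\mathbf 1$ for $w\ge0$.

(b) $\|\Psi_k(y')-\Psi_k(y)-M_k(y)(y'-y)\|\le R\|y'-y\|(\|y'-y\|+g_k)$.

(c) During the block, the Euler orbit of $y$ stays within $\|F(y)\|$ of $y$. If $F(y)\ge0$ then $\Psi_k(y)\ge y+\frac h2F(y)$, and symmetrically if $F(y)\le0$.

(d) The function $\lambda$ is $R$-Lipschitz. There is $v=v(x)\ge\mathbf 1/R$ with $\|v\|=1$ such that, with $t=R(\|y-x\|+\|F(y)\|)$,

$$M_k(y)v\le\exp\big(2h(\lambda(x)+t)^+\big)v,$$

$$M_k(y)v\ge\big(1+h(\lambda(x)-t)\big)v\quad\text{if }\lambda(x)\ge t.$$

The proof is in the appendix. We now fix

$$\theta=\frac1{4R},\qquad\mu=\frac\theta{40},\qquad H=\frac{48R^4}\theta+\frac{R^2}{h\mu}.$$

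Next we take $s=P^{-C}$ small enough in terms of these constants, and put $b=\theta s/(40PH)$. We say that $y$ is *near* $x$ if $R(\|y-x\|+\|F(y)\|)\le\mu$.

### 2.2 Products of positive matrices

Let $M_0,M_1,\dots$ satisfy Lemma 2.3(a). Write $M_{j,k}=M_{k-1}\cdots M_j$, with $M_{k,k}=I$, and $\psi_k=\|M_{0,k}\|$.

**Lemma 2.4.**

(a) We have $1/R\le\psi_{k+1}/\psi_k\le2$ and $\psi_k/\psi_j\le\|M_{j,k}\|\le2R\psi_k/\psi_j$. If $j<k$ and $w\ge0$, then $M_{j,k}w\ge(4R^2)^{-1}(\psi_k/\psi_j)\|w\|\mathbf 1$.

(b) If $w=\sum_{j\le k}M_{j,k}\zeta_j$ is not signed, then

$$\|w\|\le6R^2\sum_{j\le k}(1-\theta)^{k-j}\|M_{j,k}\|\,\|\zeta_j\|.$$

**Proof.** Let $v_k=M_{0,k}\mathbf 1$. Then $\psi_k\mathbf 1/R\le v_{k+1}\le2\psi_k\mathbf 1$, so $\psi_k\mathbf 1/(2R)\le v_k\le\psi_k\mathbf 1$. Part (a) follows by comparing $\mathbf 1$ with $v_j$, and $M_jw$ with $v_{j+1}$.

Suppose $av_i\le\zeta\le a'v_i$. One of the positive vectors $\zeta-av_i$ and $a'v_i-\zeta$ has norm at least $(a'-a)\psi_i/2$. Its image under $M_i$ dominates $\theta(a'-a)v_{i+1}$. So each step shortens the interval $[a,a']$ by the factor $1-\theta$.

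For $\zeta_j$ at time $j$ we may take $a'=-a=2R\|\zeta_j\|/\psi_j$. Hence $w=\alpha v_k+\zeta$ for some real $\alpha$, with

$$\|\zeta\|\le2R\sum_j(1-\theta)^{k-j}(\psi_k/\psi_j)\|\zeta_j\|.$$

If $|\alpha|\psi_k\ge2R\|\zeta\|$, then $w$ is signed. Otherwise $\|w\|\le3R\|\zeta\|$. ∎

## 3 Escape from unstable dynamics in finite time

**Definition.** A point $x\in K$ is *ready* if $\operatorname{dist}(F(x),\pm\mathcal C)\le b$ and, in addition, either $\|F(x)\|>10Rs$ or $\lambda(x)\le4\mu$.

Fix a block $k$. In this section

$$g=g_k,\qquad T=\lceil C_1L(g)\rceil,\qquad\rho=g^{1/5},\qquad\beta=g^{1/4},$$

where $C_1=P^C$ is chosen in Lemma 3.2, independently of $\gamma_*$. The symbol $\Pi$ denotes quantities bounded by $(PL(g))^C$. We take $\gamma_*$ so small that each of the finitely many such quantities below is at most $g^{-1/1000}$.

**Proposition 3.1.** Given $\mathcal F_{n_k}$, with probability at least $1-g^{1/50}$, one of $z_k,\dots,z_{k+2T}$ is ready.

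### 3.1 Reference orbits

Let $k\le k'\le k+T$. The *reference orbit* from block $k'$ is given by $y_0=z_{k'}$ and $y_{i+1}=\Psi_{k'+i}(y_i)$. We apply Lemma 2.4 to $M_i=M_{k'+i}(y_i)$, and set

$$\sigma_i=\psi_i\max_{j\le i}\frac{\sqrt{g_{k'+j}}}{\psi_j}.$$

This is the size of the noise after amplification along the orbit. Note that $\sigma_i/R\le\sigma_{i+1}\le2\sigma_i$. Let $\tau$ be the first $i\le T$ with $\psi_i\le g^{1/20}$, or $T$ if there is none.

**Lemma 3.2.** If $\psi_i\le1/g$ for all $i\le\tau$, then for some $i\le\tau$ every point of $K$ within $g^{1/10}$ of $y_i$ is ready.

**Proof.** It suffices to find $i\le\tau$ with $\operatorname{dist}(F(y_i),\pm\mathcal C)\le b/2$ and either $\|F(y_i)\|>11Rs$ or $\lambda(y_i)\le3\mu$. Recall that $F(y_i)=M_{0,i}F(y_0)$, so $\|F(y_i)\|\le P\psi_i$.

Suppose first that $\psi_\tau\le g^{1/20}$. Let $j<\tau$ be the last index with $\psi_j\ge g^{1/40}$. Then $\|F(y_i)\|\le PRg^{1/40}$ for $j\le i\le\tau$. By Lemma 2.3(c), all these $y_i$ are near $y_\tau$. If $\lambda(y_\tau)>3\mu$, Lemma 2.3(d) gives $\|M_{j,\tau}\|\ge1$. But Lemma 2.4(a) gives $\|M_{j,\tau}\|\le2Rg^{1/40}<1$. So $i=\tau$ works.

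Otherwise $g^{1/20}<\psi_i\le1/g$ for all $i\le T$. If $C_1$ is large, Lemma 2.4(b) gives, for $T/2\le i\le T$,

$$\operatorname{dist}(F(y_i),\pm\mathcal C)\le6R^2P(1-\theta)^{T/2}/g\le b/2 .$$

Assume that all these indices satisfy $\|F(y_i)\|\le11Rs$ and $\lambda(y_i)>3\mu$. Let $T_0=\lceil\log(8R)/\log(1+h\mu)\rceil$. Since $s$ is small, $y_i,\dots,y_{i+T_0}$ are near $y_i$ whenever $T/2\le i\le T-T_0$. Hence $\|M_{i,i+T_0}\|\ge8R$, and so $\psi_{i+T_0}\ge4\psi_i$. For $C_1$ large, $\psi$ then grows by a factor larger than $g^{-2}$ between $T/2$ and $T$. This is a contradiction. ∎

In the next two lemmas, probabilities are conditional on $\mathcal F_{n_{k'}}$, and $t\le T$ is $\mathcal F_{n_{k'}}$-measurable. Both are proved in the appendix.

**Lemma 3.3.** If $\sigma_i\le2\rho$ for all $i\le t$, then with probability at least $1-g$ we have $\|z_{k'+i}-y_i\|\le\Pi\rho$ for all $i\le t$.

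**Lemma 3.4.** If moreover $\sigma_t\ge\rho$, then every order-preserving Borel function $f:\mathbb R^d\to[0,1]$ satisfies

$$\mathbb E\big[f(z_{k'+t}+\beta\mathbf 1)-f(z_{k'+t})\big]\le\Pi g^{1/20}.$$

### 3.2 Proof of Proposition 3.1

Consider the reference orbit from block $k$. If $\sigma_i<\rho$ for all $i\le T$, then $\psi_i\le\rho/\sqrt g\le1/g$, and Lemmas 3.2 and 3.3 give the result.

Otherwise let $t$ be the first index with $\sigma_t\ge\rho$, and put $k'=k+t$. The noise has now been spread along a positive direction. We show that a second large expansion is unlikely.

There is a positive linear form $\ell$ with $\ell(\mathbf 1)=1$ and $\ell(w)\ge\|w\|/d$ for $w\ge0$. Indeed, $\|w\|$ is the maximum of $|\phi(w)|$ over positive forms with $\phi(\mathbf 1)=1$. Choose $d$ such forms with maximal absolute determinant. By Cramer's rule every other one is a combination of them with coefficients in $[-1,1]$, so their average will do.

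Let $\Psi^{(i)}=\Psi_{k'+i-1}\circ\dots\circ\Psi_{k'}$ and

$$\Delta_i=\Psi^{(i)}(z_{k'}+\beta\mathbf 1)-\Psi^{(i)}(z_{k'})\ge0 .$$

The function $f_i=(\ell\circ\Psi^{(i)}-\min_{K'}\ell)/P$ is order-preserving from $K'$ to $[0,1]$. Extend it to $\mathbb R^d$ by $f_i(x)=\sup\{f_i(y):y\in K',\,y\le x\}$, with $\sup\emptyset=0$. The extension is order-preserving and upper semicontinuous.

Lemma 3.4, applied to the orbit from block $k$, gives $\mathbb E\sum_{i\le T}\|\Delta_i\|\le\Pi g^{1/20}$. So with probability at least $1-\Pi g^{1/40}$,

$$\|\Delta_i\|\le g^{1/40}\quad\text{for all }i\le T.\tag{3}$$

This event is $\mathcal F_{n_{k'}}$-measurable. Suppose it occurs, and let $M_i,\psi_i,\sigma_i,\tau$ now refer to the reference orbit from block $k'$. By Lemma 2.3(a) and (b),

$$\Delta_{i+1}\ge M_i\Delta_i-2Rg^{1/40}\|\Delta_i\|\mathbf 1\ge(1-2R^2g^{1/40})M_i\Delta_i .$$

Hence $\Delta_i\ge\frac12\beta M_{0,i}\mathbf 1$, and (3) gives $\psi_i\le2g^{1/40-1/4}\le1/g$.

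For $i\le\tau$ we also have $\psi_i\ge g^{1/20}/R$. Therefore

$$\sigma_i\le2R\,g^{1/2+1/40-1/4-1/20}\le\rho\qquad(i\le\tau).$$

Lemmas 3.2 and 3.3 now apply to this second orbit, up to time $\tau$. The total probability of failure is at most $\Pi g^{1/40}+g\le g^{1/50}$. ∎

**Corollary 3.5.** Let $W_k=\min\{i\ge0:z_{k+i}\text{ is ready}\}$. Then $\mathbb E(W_k\mid\mathcal F_{n_k})\le P^CL(g_k)$.

**Proof.** Apply Proposition 3.1 repeatedly. An attempt starting at block $k$ lasts at most $4C_1L(g_k)$ blocks. Since $L(g_{k+i})\le L(g_k)+i$, this bound grows by a factor at most $1+4C_1$ from one attempt to the next. Choose $\gamma_*$ so that $\gamma_*^{1/50}(1+4C_1)\le1/2$, and sum the geometric series. ∎

## 4 Application to cooperative dynamics

### 4.1 The monotone regime

The next lemma is deterministic. We number its blocks from $0$, but it applies from any block.

**Lemma 4.1.** Let $z_0,\dots,z_n\in K$ satisfy $\|z_{k+1}-\Psi_k(z_k)\|\le\varepsilon_{k+1}$, where $(\varepsilon_k)$ is nonincreasing and $\sum\varepsilon_k\le b$. If $z_0$ is ready, then $\sum_k\|F(z_k)\|\le P^C$, and $\lambda(z_k)\le5\mu$ whenever $\|F(z_k)\|\le s$.

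**Proof.** Let $w_0$ be a signed vector within $b$ of $F(z_0)$, and let $w_k=F(z_k)$ for $k\ge1$. Define

$$\delta_0=8Pb,\qquad\delta_k=\max\{2P\varepsilon_k,\,(1-\theta/4)\delta_{k-1}\}.$$

This sequence is nonincreasing, and $H\sum\delta_k\le40PHb/\theta=s$. With $M_k=M_k(z_k)$ we have

$$w_{k+1}=M_kw_k+\zeta_{k+1},\qquad\|\zeta_{k+1}\|\le\delta_{k+1},\qquad\|z_{k+1}-z_k\|\le\|w_k\|+2\delta_k .$$

In particular,

$$w_k\ge0\quad\Longrightarrow\quad w_{k+1}\ge(\|w_k\|/R-\delta_k)\mathbf 1,\tag{4}$$

and symmetrically for $w_k\le0$. We prove two statements by induction on $k$:

- $(\mathrm I_k)$: $w_k$ is signed, or $\|w_k\|\le H\delta_k$.
- $(\mathrm{II}_k)$: if $\|w_k\|\le2s$, then $\lambda(z_k)\le5\mu$.

*Step 1: $(\mathrm I_j)$ for all $j\le k$ implies $(\mathrm{II}_k)$.* Suppose $\|w_k\|\le2s$ and $\lambda(z_k)>5\mu$, and let $v=v(z_k)$. We show by backward induction on $j$ that

$$\|w_j\|\le8Rs(1+h\mu)^{j-k}+H\delta_j.\tag{5}$$

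This holds for $j=k$. If it holds for $j+1,\dots,k$, then $z_{j+1},\dots,z_k$ are within $P^Cs$ of $z_k$ and have drift at most $P^Cs$. Since $s$ is small, they are near $z_k$.

We may assume $\|w_j\|>H\delta_j$, so that $w_j$ is signed, say $w_j\ge0$. By (4), $w_{j+1}\ge cv$ with $c=\|w_j\|/(2R)$. If $j<i<k$ and $w_i\ge c'v$ with $c'\ge c$, then Lemma 2.3(d) and $H\ge R^2/(h\mu)$ give

$$w_{i+1}\ge(1+4h\mu)c'v-R\delta_jv\ge(1+h\mu)c'v .$$

Thus $c(1+h\mu)^{k-j-1}\le\|w_k\|\le2s$, which proves (5).

It follows that $z_0$ is near $z_k$. So $\lambda(z_0)>4\mu$, while (5) gives $\|F(z_0)\|\le10Rs$. This contradicts readiness.

*Step 2: $(\mathrm I_j)$ and $(\mathrm{II}_j)$ for all $j<k$ imply $(\mathrm I_k)$.* Suppose $w_k$ is not signed, and let $j<k$ be the last index with $w_j$ signed. By (4), $\|w_j\|\le R\delta_j$. Hence $\|w_i\|\le H\delta_i$ for $j\le i<k$. These $z_i$ are therefore near $z_j$, and $\lambda(z_j)\le5\mu$.

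Lemma 2.3(d) gives $\|M_{i,k}\|\le R\exp(\theta(k-i)/4)$ for $j\le i\le k$. Also $\delta_i\le\exp(\theta(k-i)/2)\delta_k$. Applying Lemma 2.4(b) to $w_k=M_{j,k}w_j+\sum_{j<i\le k}M_{i,k}\zeta_i$, we get

$$\|w_k\|\le6R^4\delta_k\sum_{l\ge0}\exp(-\theta l/4)\le H\delta_k .$$

*Step 3: monotone steps are irreversible.* The indices with $\|w_k\|\le H\delta_k$ contribute at most $s$ to $\sum\|w_k\|$. At all other indices $w_k$ is signed.

Consider such an index $k\le n-2$ with $w_k\ge0$, and put $a_k=h\|w_k\|/(8R)$, so that $a_k\ge\delta_k$. By (4) and Lemma 2.3(c), $\Psi_i(z_{k+1})\ge z_{k+1}+2a_k\mathbf 1$ for every $i$. The maps $\Psi_i$ preserve the order, and later errors are at most $\delta_k$. By induction on $i$,

$$z_i\ge z_{k+1}+a_k\mathbf 1\quad\text{for all }i\ge k+2 .$$

Chaining these inequalities over all such $k$ gives $\sum a_k\le\operatorname{diam}K\le P$. The indices with $w_k\le0$ are treated in the same way. The last two indices contribute at most $2P$ to $\sum\|F(z_k)\|$. ∎

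### 4.2 The main inequality

**Theorem 4.2.** Under Hypotheses 1.1, 2.1 and 2.2, inequality (2) holds for every $n$ and every initial state, with $C$ depending only on $r$.

**Proof.** Call the $j$-th summand on the left of (2) the *cost* of step $j$. It is at most $2P\gamma_j$. If $\gamma_j>\gamma_*$, this is at most $P^C\gamma_j^{3/2}$, which accounts for these steps. A block costs at most $2P$, so it remains to treat the complete blocks $0,\dots,k^*-1$ before time $n$.

Put $\varepsilon_{k+1}=P^C\sqrt{g_kL(g_k)}$. This sequence is nonincreasing, and it is at most $b/4$ if $\gamma_*$ is small. Call block $k$ *bad* if, during it, the process deviates by more than $\varepsilon_{k+1}$ from the Euler orbit of $z_k$. By Gronwall's lemma, the deviation is at most twice the largest partial sum of the $\gamma_jU_j$ in the block. Azuma's maximal inequality shows that the block is bad with probability at most $g_k^2$, for a suitable $C$.

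Cut $\{0,\dots,k^*-1\}$ into deterministic intervals on each of which $\sum\varepsilon_{k+1}\le b$. We can arrange that each sum is at least $b/4$, unless there is only one interval. Call $k$ a *restart* if it begins an interval or if block $k-1$ is bad. This event is $\mathcal F_{n_k}$-measurable.

After a restart at $k$, the wait for a ready point costs at most $2PW_k$. From that point until the next restart, Lemma 4.1 applies, apart from one final bad block. In a block $i$ that is not bad, the process satisfies

$$\|F(x_j)\|\le2\|F(z_i)\|+2P\varepsilon_{i+1}.$$

If also $\|F(z_i)\|\le s$, then $\lambda(x_j)\le5\mu+R(s+b)\le1/P$ throughout the block. By Lemma 4.1, at most $P^C/s$ of these blocks have $\|F(z_i)\|>s$. So the cost between two restarts is at most $2PW_k+P^C$.

By Corollary 3.5, the expected total cost of the blocks is at most

$$P^C\,\mathbb E\sum_{k\text{ restart}}L(g_k)\le P^C\Big(L(g_0)+\frac4b\sum_{k<k^*}\varepsilon_{k+1}L(g_k)+2\sum_{k<k^*}g_k^2L(g_k)\Big).$$

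Here we used that $L(g_k)$ is nondecreasing, so it is smallest at the start of each interval.

Finally, $L(g_0)\le L(\gamma_1)+\log(2/\gamma_*)$. The steps of block $k$ lie in $[g_k/2,g_k]$ and sum to at least $h$. Hence $\sqrt{g_k}\,L(g_k)^{3/2}\le P^C\sum_{j\in\text{block }k}(\gamma_jL(\gamma_j))^{3/2}$, and (2) follows. ∎

**Corollary 4.3.**

(i) For $n\ge2$ and the constant step $\gamma=n^{-2/3}$,

$$\frac1n\sum_{j<n}\Big(\mathbb E\|F(x_j)\|+\mathbb P\big(\lambda(x_j)>1/P\big)\Big)\le P^Cn^{-1/3}(\log n)^{3/2}.$$

(ii) If $\sum_j(\gamma_jL(\gamma_j))^{3/2}<\infty$, then $x_n$ converges almost surely to a single equilibrium $x_\infty$, and $\lambda(x_\infty)\le0$.

**Proof.** For (i), divide (2) by $n\gamma$. In (ii), $\sum\gamma_j\|F(x_{j-1})\|$ is almost surely finite, and the martingale $\sum\gamma_jU_j$ converges. So $x_n$ converges. Since $\sum\gamma_j=\infty$, (2) forces $F(x_\infty)=0$ and $\lambda(x_\infty)\le1/P$. Now let $P\to\infty$. ∎

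### 4.3 Sharpness

In the two examples, $c>0$ denotes absolute constants.

**Example 4.4 (The exponent $1/3$).** Take $d=1$, $G=0$, $x_0=1$, independent uniform signs $U_j$, and a constant step $\gamma$. Then $x_j=(1-\gamma)^j+\gamma\sum_{i\le j}(1-\gamma)^{j-i}U_i$. Jensen's and Khintchine's inequalities give

$$\frac1n\sum_{j<n}\mathbb E|F(x_j)|\ge c\Big(\min\Big\{1,\frac1{n\gamma}\Big\}+\sqrt\gamma\Big)\ge c\,n^{-1/3},$$

whatever the value of $\gamma$.

**Example 4.5 (The irreducibility constant).** Let $\phi$ be smooth, with $|\phi|\le1$, $0\le\phi'\le4$, and $\phi(t)=4t$ for $|t|\le1/8$. On $K=[-2,2]^d\subset K'=[-3,3]^d$, with $d$ large, set

$$G_1(x)=\alpha\sum_lx^l,\qquad G_{i+1}(x)=\phi(x^i)+\alpha\sum_lx^l .$$

Let $x_0=0$, and let the noise be an independent uniform sign in the first coordinate. Take $\gamma=\alpha=64^{-d}$ and $n=\gamma^{-3/2}$. The inequality in Hypothesis 2.1(iii) holds with $r=1$ and $\alpha$ in place of $1/P$. All other conditions hold with $P=O(d)$.

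First replace $\alpha$ by $0$ and $\phi(t)$ by $4t$. Then

$$x_j^i=4^{i-1}\sum_{l<j}c_{i,l}U^1_{j-l},\qquad c_{i,l}=\gamma\,\mathbb P(\mathrm{Bin}(l,\gamma)=i-1).$$

We have $c_{i,l}\le\gamma$ and $\sum_lc_{i,l}\le1$. By Hoeffding's inequality, all coordinates stay in $[-1/8,1/8]$ up to time $n$, except with probability $2nd\exp(-4^d/128)$.

For $n'=2d/\gamma$ we have $\sum_{l<n'}c_{d,l}=\mathbb P(\mathrm{Bin}(n',\gamma)\ge d)\ge1/2$. By Cauchy–Schwarz and Khintchine's inequality, each window of $n'$ steps moves $x^d$ by at least $c\,4^d/\sqrt{n'}$ in mean absolute value. Restoring $\alpha$ shifts the path by at most $4^dd\alpha$, which is negligible.

Since $x^d$ moves only through the drift, the left side of (2) is at least $c\,4^dd^{-3/2}$. The bracket on the right is $O(d^{3/2})$. So the factor $P^C$ cannot be replaced by anything smaller than $\alpha^{-1/4}$.

## 5 Perturbed best response dynamic in supermodular games

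### 5.1 General settings

There are $N\ge2$ players. The action set $A^i$ is a finite distributive lattice with between $2$ and $m$ elements, for example a sublattice of $\mathbb Z^l$. Payoffs $u^i$ take values in $[0,1]$ and are extended multilinearly.

The game is *supermodular* [Top79, MR90] if each $u^i$ is supermodular in $a^i$ and, for $j\ne i$, $a^i>b^i$, $a^j>b^j$ and any actions $a^{-ij}$ of the other players,

$$u^i(a^i,a^j,a^{-ij})-u^i(b^i,a^j,a^{-ij})-u^i(a^i,b^j,a^{-ij})+u^i(b^i,b^j,a^{-ij})\ge\kappa\ge0.$$

We assume strictness, with $\kappa\in(0,1]$. The results of [HS02, BF12] concern totally ordered action sets. Echenique [Ech03] showed that the usual complementarity framework does not extend to mixed strategies over multidimensional actions.

Let $\mathrm{Logit}_\eta(\pi)$ be the probability vector proportional to $\exp(\pi/\eta)$. For $\eta\in(0,1]$ and $\nu\in[0,1]$, define

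$$\mathbf{br}^i(x)=(1-\nu)\,\mathrm{Logit}_\eta\big(u^i(\cdot,x^{-i})\big)+\nu\,\mathrm{Logit}_1\big(u^i(\cdot,x^{-i})\big).$$

This rule is induced by payoff shocks with a positive density, and $\nu=0$ is the usual logit rule. Every action has probability at least

$$p=\frac1{3m}\max\{\nu,\,(1-\nu)\exp(-1/\eta)\}.$$

Beliefs $x_n$ lie in the product $\Delta$ of the simplices. In *weighted stochastic fictitious play*, the players independently draw $a^i_{n+1}$ from $\mathbf{br}^i(x_n)$, and

$$x_{n+1}=(1-\gamma_{n+1})x_n+\gamma_{n+1}\delta_{a_{n+1}} .$$

For $\gamma_n=1/n$, $x_n$ is the empirical distribution of play, as in [FK93]. The recursion has the form (1), with $G=\mathbf{br}$ and $U_{n+1}=\delta_{a_{n+1}}-\mathbf{br}(x_n)$.

### 5.2 Properties of the perturbed best response

Identify the affine hull of $\Delta$ with its tangent space. Write $w\ge0$ if $w^i(\mathcal U)\ge0$ for every player $i$ and every upper set $\mathcal U\subset A^i$. This is the order of stochastic dominance. Take $\mathbf 1^i=\delta_{\max A^i}-\delta_{\min A^i}$. Then $\|w\|=\max_{i,\mathcal U}|w^i(\mathcal U)|$. Each coordinate of $w$ is at most $2\|w\|$ in absolute value, because a singleton is a difference of two upper sets.

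We use the FKG inequality [FKG71]: if $\pi$ is supermodular on a finite distributive lattice, then nondecreasing functions are nonnegatively correlated under the law proportional to $\exp\pi$.

**Lemma 5.1.** Hypotheses 2.1 and 2.2 hold with $K=\Delta$, $r=2$ and $P=(Nm/(\kappa\eta p))^C$, where $C$ is absolute.

**Proof.** Let $x\in\Delta$ and $w\ge0$, and fix $i$. Call a function *$c$-increasing* if it increases by at least $c$ between any two distinct comparable points. Subtracting $c\,\mathbb I_{\mathcal U}$ from such a function leaves it nondecreasing, for any upper set $\mathcal U$.

For $a>a'$ in $A^i$, the function $u^i(a,\cdot,x^{-ij})-u^i(a',\cdot,x^{-ij})$ is $\kappa$-increasing on $A^j$. Nondecreasing functions have nonnegative integral against $w^j$, so the integral of this one is at least $\kappa\|w^j\|$. Hence the derivative $\varphi$ of $\pi=u^i(\cdot,x^{-i})$ along $w$ is $c$-increasing, with $c=\kappa\max_{j\ne i}\|w^j\|$.

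The derivative of $\mathrm{Logit}_\eta(\pi)(\mathcal U)$ along $\varphi$ is $\eta^{-1}\operatorname{Cov}(\mathbb I_{\mathcal U},\varphi)$. Since $\pi$ is supermodular, FKG bounds it below by $\eta^{-1}c\operatorname{Var}(\mathbb I_{\mathcal U})$. For a nonempty proper upper set, this variance is at least half the smallest action probability. Combining the two logit components,

$$(DG(x)w)^i\ge\frac{\kappa p}2\max_{j\ne i}\|w^j\|\,\mathbf 1^i.\tag{6}$$

Near $\Delta$, where each $x^j$ has $\ell^1$ norm at most $1+1/N$, the first two derivatives of $G$ are bounded by a polynomial in $N$, $m$ and $1/\eta$. The left side of (6) does not involve $w^i$. So (6) holds with $\kappa p/4$ in place of $\kappa p/2$ on a closed convex neighborhood $K'$ of $\Delta$ whose radius is a fixed power of $\kappa\eta p/(Nm)$. Moreover $G(K')\subset\Delta$.

On $K'$, the matrix $DG$ is therefore positive. Choose $j$ with $\|w^j\|=\|w\|$. One application of $DG$ reaches every player other than $j$, and a second reaches $j$. Thus $(I+DG(x))^2w\ge(\kappa p/4)^2\|w\|\mathbf 1$.

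Finally, $Q(x)$ is block diagonal and Lipschitz. For a tangent vector $\zeta^i$, its $i$-th quadratic form is the variance of $\zeta^i(a)$ under $\mathbf{br}^i(x)$, which is at least $p|\zeta^i|^2$. So $q=\sqrt p\,\mathbf 1/|\mathbf 1|$ works. ∎

### 5.3 Convergence time

**Theorem 5.2.** Consider a strictly supermodular game as above, with arbitrary initial beliefs. The constants $C$ below are absolute.

(i) For all weights satisfying Hypothesis 1.1, inequality (2) holds with $F=\mathbf{br}-\mathrm{Id}$ and $P=(Nm/(\kappa\eta p))^C$.

(ii) For $\gamma_n=1/n$, we have $\mathbb E\sum_{n\ge1}n^{-1}\|\mathbf{br}(x_n)-x_n\|\le P^C$. The empirical distributions converge almost surely to a single perturbed equilibrium, which is not linearly unstable.

(iii) Let $0<\varepsilon\le1$, $\nu=\varepsilon/3$ and $\eta=\varepsilon/(3\log m)$. Let

$$n\ge\Big(\frac{Nm}{\kappa\varepsilon}\Big)^C,$$

and use the constant weight $n^{-2/3}$. Then the expected fraction of rounds $j<n$ at which $x_j$ is not an $\varepsilon$-Nash equilibrium is at most $\varepsilon$.

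**Proof.** Parts (i) and (ii) follow from Lemma 5.1, Theorem 4.2 and Corollary 4.3(ii).

For (iii), the strategy $\mathbf{br}^i(x)$ loses at most $\eta\log m+\nu=2\varepsilon/3$ compared with a best reply to $x^{-i}$. Replacing it by $x^i$ loses at most $2m\|F(x)\|$ more. So $x$ is an $\varepsilon$-Nash equilibrium whenever $\|F(x)\|\le\varepsilon/(6m)$. Since $p\ge\varepsilon/(9m)$, the constant $P$ is polynomial in $Nm/(\kappa\varepsilon)$. Corollary 4.3(i) and Markov's inequality conclude the proof. ∎

For the pure logit rule, $P$ contains the factor $\exp(C/\eta)$. The small exploration weight $\nu$ is what makes (iii) polynomial in $1/\varepsilon$.

**Remark 5.3.** If $\kappa=0$, each player can add $\frac{\varepsilon}{2Nm^2}\operatorname{rk}(a^i)\sum_{j\ne i}\operatorname{rk}(a^j)$ to her own payoff. The rank function $\operatorname{rk}$ of a distributive lattice is modular and strictly increasing, so the new game is strictly supermodular. Payoffs change by at most $\varepsilon/2$. After rescaling, (iii) gives a learning rule that reaches $\varepsilon$-Nash equilibria of every such supermodular game in time polynomial in $N$, $m$ and $1/\varepsilon$.

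## 6 Appendix

### 6.1 Proof of Lemma 2.3

Any product of the $B_j$ within a block has norm at most $\exp(2hP)\le2$. Also $B_jw\ge(1-\gamma_j)w$ for $w\ge0$, and $\prod(1-2\gamma_j)\ge1/2$ over a block. Since $F(\bar y_j)=B_jF(\bar y_{j-1})$, this gives (c) and the first part of (a).

Each $A_j$ is within $2hP^2$ of $DG(y)$. By the choice of $h$, any product of $r$ factors $I+A_j$ is within $1/(2P)$ of $(I+DG(y))^r$. It therefore maps $w\ge0$ above $\|w\|\mathbf 1/(2P)$.

Write $B_j=(1-2\gamma_j)I+\gamma_j(I+A_j)$ and expand $M_k(y)$ into positive terms. The block contains $r$ consecutive groups of steps, each of sum at least $h/(2r)$. Keep only the terms with one factor $I+A_j$ from each group. This gives $M_k(y)w\ge(h/2r)^r\|w\|\mathbf 1/(4P)$, proving (a).

For (b), $\Psi_k(y')-\Psi_k(y)$ is obtained from $y'-y$ by the same product, with $A_j$ replaced by the average of $DG$ on the segment joining the two orbits. These averages differ from $A_j$ by at most $P(2\|y'-y\|+Pg_k)$. Telescoping the two products proves (b).

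For (d), the Perron–Frobenius theorem for cones gives $v\ge0$ with $\|v\|=1$ and $DG(x)v=(1+\lambda(x))v$. Hypothesis 2.1(iii) gives $v\ge\mathbf 1/(P(1+P)^r)$. If $R\ge P^2(1+P)^r$, then $DG(x')v$ lies between $(1+\lambda(x)\pm R\|x'-x\|)v$ for every $x'\in K'$. Since $v$ is an interior vector, this bounds the spectral radius of $DG(x')$ from both sides, so $\lambda$ is $R$-Lipschitz. By (c), it also places $B_jv$ between $(1+\gamma_j(\lambda(x)\pm t))v$. Multiplying over the block proves (d). ∎

### 6.2 Proof of Lemma 3.3

Number the blocks from $k'$, and let $(\bar y_j)$ be the Euler orbit of $z_{k'}$. Put $J_{j,n}=B_n\cdots B_{j+1}$ and

$$Y_n=x_n-\bar y_n,\qquad S_n=\sum_{n_{k'}<j\le n}\gamma_jJ_{j,n}U_j .$$

The matrices $J_{j,n}$ are deterministic after conditioning. If $j$ lies in block $i$ and $n\ge j$ lies in block $i'<t$, then Lemma 2.4(a) gives

$$\|J_{j,n}\|\le8R^2\psi_{i'}/\psi_i,\qquad\text{hence}\qquad\sqrt{\gamma_j}\,\|J_{j,n}\|\le8R^2\sigma_{i'}.\tag{7}$$

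The steps in the window sum to at most $T$, and there are at most $T4^T/g$ of them. Apply Azuma's inequality to each coordinate of each $S_n$, and take a union bound. With probability at least $1-g$, we get $\|S_n\|\le\Pi_1\sigma_{i'}$ for all these $n$, where $1\le\Pi_1\le\Pi$ is fixed.

Taylor's formula gives

$$Y_j=B_jY_{j-1}+\gamma_jU_j+\gamma_j\xi_j,\qquad\|\xi_j\|\le P\|Y_{j-1}\|(\|Y_{j-1}\|+Pg).$$

Therefore $Y_n-S_n=\sum_j\gamma_jJ_{j,n}\xi_j$. Assume inductively that $\|Y_j\|\le2\Pi_1\sigma_i$ for $j<n$, where $i$ is the block of $j$. Then $\|\xi_j\|\le\Pi\rho\sigma_i$ for $j\le n$. Since $\sigma_i\psi_{i'}/\psi_i\le\sigma_{i'}$, (7) gives

$$\|Y_n-S_n\|\le\Pi\rho\,\sigma_{i'}\le\Pi_1\sigma_{i'},$$

which closes the induction. Thus, with probability at least $1-g$, all $n$ in the window satisfy

$$\|Y_n\|\le\Pi\rho,\qquad\|Y_n-S_n\|\le\Pi\rho^2.\tag{8}$$

This proves the lemma. ∎

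### 6.3 Proof of Lemma 3.4

Keep the notation above, with $n=n_{k'+t}$ and $J_j=J_{j,n}$. Let $\tilde f$ be the convolution of $f$ with a smooth product density on $[-\beta/P^2,\beta/P^2]^d$. Then $\tilde f$ is order-preserving, and

$$f(x-\beta\mathbf 1)\le\tilde f(x)\le f(x+\beta\mathbf 1).$$

Its derivatives of order $l\le3$ are bounded by $P^C\beta^{-l}$. Put

$$\varphi(w)=\tilde f(y_t+w+3\beta\mathbf 1)-\tilde f(y_t+w-3\beta\mathbf 1)\ge0.$$

Since $\Pi\rho^2\le\beta$, (8) shows that the expectation to be bounded is at most $g+\mathbb E\varphi(S_n)$.

*Gaussian replacement.* Let $V_j$ be independent centered Gaussian vectors with covariances $Q(\bar y_{j-1})$, independent of the process. Let $V=\sum\gamma_jJ_jV_j$. Replace the $U_j$ in $S_n$ by the $V_j$ one at a time, starting from the last.

At step $j$, expand $\varphi$ to second order, conditionally on $\mathcal F_{j-1}$ and on the later Gaussians. The first-order terms vanish, and the two covariances differ by at most $P\|Y_{j-1}\|$. By (8), $\mathbb E\|Y_{j-1}\|\le\Pi\rho$. Using (7),

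$$|\mathbb E\varphi(S_n)-\mathbb E\varphi(V)|\le\Pi\sum_j\Big(\frac{\gamma_j^2\|J_j\|^2\rho}{\beta^2}+\frac{\gamma_j^3\|J_j\|^3}{\beta^3}\Big)\le\Pi\Big(\frac{\rho^3}{\beta^2}+\frac{\sqrt g\,\rho^3}{\beta^3}\Big)\le\Pi g^{1/10}.$$

*A positive Gaussian component.* Let $i$ attain the maximum in the definition of $\sigma_t$. Since $\rho\le\sigma_t\le2^{t-i}\sqrt g$, we have $i\le t-2$. For $j$ in block $i$, let $q_j$ be the vector given by Hypothesis 2.2 at $\bar y_{j-1}$. Lemma 2.4(a) gives

$$J_jq_j\ge\tfrac12M_{i+1,t}\,q_j\ge P^{-C}(\psi_t/\psi_i)\mathbf 1 .$$

With sums over block $i$, set $\Gamma=\sum\gamma_j^2\ge hg_{k'+i}/2$ and $u=\Gamma^{-1/2}\sum\gamma_j^2J_jq_j$. Then $u\ge P^{-C}\sigma_t\mathbf 1\ge P^{-C}\rho\mathbf 1$.

By Cauchy–Schwarz, $\operatorname{Cov}(V)-uu^T$ is positive semidefinite. So $V$ has the law of $Zu+V'$, where $Z$ is a standard normal variable independent of $V'$.

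Choose $a=P^C\beta/\rho$ with $3\beta\mathbf 1\le au$. By monotonicity,

$$\mathbb E\varphi(V)\le\mathbb E\big[\tilde f(y_t+V'+(Z+a)u)-\tilde f(y_t+V'+(Z-a)u)\big].$$

The right side is at most the total variation distance between $Z+a$ and $Z-a$. This distance is at most $a=P^Cg^{1/20}$. ∎
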